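\documentclass[a4paper,oneside]{amsart}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Last}{Last}

\def\id{\mathrm{id}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\Zm{\ZZ_{\geq 0}^m}
\def\K{\mathcal{K}}
\def\ZK{\mathcal{Z}_\K}
\def\OZK{\Omega\ZK}
\def\DJ{\mathrm{DJ}}
\def\ODJ{\Omega\DJ}
\def\k{\mathbf{k}}
\def\b{\widetilde{b}}
\def\Hr{\widetilde{H}}
\def\Cr{\widetilde{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Loop homology of flag moment-angle complexes: a short proof]{A short proof of the presentation theorem\\ for loop homology of flag moment-angle complexes}
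\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vylegzhanin found generators and defining relations for the Pontryagin algebra $H_*(\OZK;\k)$ of the moment-angle complex of a flag complex $\K$, and showed that they are minimal if $\k$ is a principal ideal domain. We give a short proof of this theorem. Generators, relations and minimality are all read off from one finite free resolution, which consists of left ideals of a partially commutative algebra and is a direct sum of chain complexes of simplices. The proof gives minimality over every commutative ring.
\end{abstract}

\maketitle

\section{Introduction}
A simplicial complex $\K$ on $[m]=\{1,\dots,m\}$ determines two polyhedral products, the \emph{moment-angle complex} $\ZK=(D^2,S^1)^\K$ and the \emph{Davis--Januszkiewicz space} $\DJ(\K)=(\CC P^\infty,*)^\K$; see \cite{bp}. Throughout the paper, $\K$ is a \emph{flag} complex (pairwise adjacent vertices always span a face) with no ghost vertices, and $\k\neq0$ is a commutative ring with unit. We are concerned with the Pontryagin algebras
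$$S:=H_*(\OZK;\k)\quad\text{and}\quad U:=H_*(\ODJ(\K);\k).$$
The second one was computed by Panov and Ray \cite{pr}; for arbitrary $\k$ see \cite[Theorem 1.1(c)]{v22}:
\begin{equation}
\label{eq:U}
U\cong T(u_1,\dots,u_m)/(u_i^2,~i\in[m];~~u_iu_j+u_ju_i,~\{i,j\}\in\K),\qquad\deg u_i=(-1,2e_i)\in\ZZ\times\Zm.
\end{equation}
The algebra $S$ embeds into $U$. Over a field, Grbi\'c, Panov, Theriault and Wu \cite[Theorem 4.3]{gptw} gave a minimal set of generators for $S$. Vylegzhanin then computed $\Tor^S(\k,\k)$ in \cite{v22}, and obtained a full presentation of $S$ over any ring in \cite[Theorem 1.1]{v24}. The relations of this presentation were recently studied on the level of Whitehead products in \cite{ptv}.

The proof in \cite{v24} has several stages. Stanton's loop space decomposition \cite{stanton} shows that $S$ is free over $\k$, so that $U$ is an extension of Hopf algebras. Fr\"oberg's resolution \cite{froeberg} for $U$ is restricted to $S$. The resulting complex is compared with simplicial chains through a dual Koszul complex, and is mapped explicitly to the bar construction of $S$. Finally, a general theorem, which extends a criterion of Lemaire to rings, turns bar cycles into presentations.

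We keep the idea of restricting a resolution from $U$ to $S$, which is due to \cite{v22}, but we use a different resolution:
\begin{equation}
\label{eq:intro_resolution}
\dots\to\bigoplus_{\{i,j,k\}\in\K}Uu_iu_ju_k\to\bigoplus_{\{i,j\}\in\K}Uu_iu_j\to\bigoplus_{i\in[m]}Uu_i\to U\to\k\to0.
\end{equation}
Its maps are alternating sums of inclusions of left ideals. These ideals are free over $S$, although not over $U$, and their bases correspond to the simplices of the full subcomplexes $\K_J$, $J\subset[m]$. Vertices give generators of $S$, edges give relations, and triangles give the dependences between relations. The stages listed above are then not needed. Besides standard algebra and topology, we quote only the formula \eqref{eq:U} and the fibration $\ZK\to\DJ(\K)\to B\TT^m$, which are already required to state the theorem.

\subsection{Main result}
We use the notation of \cite{v24}. The bracket $[x,y]=xy-(-1)^{|x||y|}yx$ is the graded commutator. For $A=\{a_1<\dots<a_k\}\subset[m]$ and $B,J\subset[m]$, put
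$$c(A,u_i):=[u_{a_1},[u_{a_2},\dots[u_{a_k},u_i]\dots]],\qquad\theta(A,B):=|\{(a,b)\in A\times B:a>b\}|,$$
and let $J_{<i}$, $J_{>i}$ be the sets of elements of $J$ that are smaller, respectively larger, than $i$. We set $\max\varnothing=-\infty$. Let $\b_n(\K_J;\k)$ be the least number of generators of the $\k$-module $\Hr_n(\K_J;\k)$.

For each $J$, form a set $\Theta(J)$ by choosing one vertex in every path component of $\K_J$ that does not contain $\max J$. Thus $|\Theta(J)|=\b_0(\K_J;\k)$. If the smallest vertices are chosen, the elements
\begin{equation}
\label{eq:gptw}
c(J\setminus i,u_i),\qquad J\subset[m],~i\in\Theta(J),
\end{equation}
are the \emph{GPTW generators}. Any other choice is equally good for us.

\begin{thm}[{cf. \cite[Theorems 1.1, 5.1, 5.6]{v24}}]
\label{thm:main}
~
\begin{enumerate}
\item The elements \eqref{eq:gptw} generate $H_*(\OZK;\k)$. For each $J\subset[m]$, fix a family of $1$-cycles $\lambda=\sum_{i<j}\lambda_{ij}[\{i,j\}]\in C_1(\K_J;\k)$ whose classes span $H_1(\K_J;\k)$. Then the corresponding elements
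\begin{equation}
\label{eq:relations}
r(\lambda):=\sum_{\{i<j\}\in\K_J}(-1)^{|J_{<i}|+|J_{<j}|}\lambda_{ij}
\sum_{\substack{J\setminus\{i,j\}=A\sqcup B\\ \max A>i,~\max B>j}}
(-1)^{\theta(A,B)+|A|}\big[\widehat c(A,u_i),\widehat c(B,u_j)\big]
\end{equation}
form a set of defining relations. Here $\widehat c(A,u_i)$ stands for any homogeneous non-commutative polynomial in the generators whose value is $c(A,u_i)$. In particular, there is a homogeneous presentation with $\sum_J\b_0(\K_J;\k)$ generators and $\sum_J\b_1(\K_J;\k)$ relations.
\item For each $J\subset[m]$, every $\ZZ\times\Zm$-homogeneous presentation of $H_*(\OZK;\k)$ has at least $\b_0(\K_J;\k)$ generators and at least $\b_1(\K_J;\k)$ relations of degree $(-|J|,2J)$.
\end{enumerate}
\end{thm}
In \cite{v24}, statement (2) is proved for principal ideal domains; here $\k$ is arbitrary. The results of \cite{v24} on homotopy groups and coformality are independent of this theorem and are not considered here.

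Several ingredients have predecessors. The complex \eqref{eq:intro_resolution} imitates the cellular chains of the Davis complex of a right-angled Coxeter group \cite{davis}. We prove its exactness by the argument with last letters that goes back to Cartier and Foata \cite{cf}; related arguments appear in \cite{froeberg,kobayashi}. Our edge relations \eqref{eq:rho} occur as identities in \cite[Proposition C.5]{v24}, and their group analogues are used in \cite[\S4]{cartesian}, following Li Cai.

\subsection{Organisation of the paper}
Section \ref{sec:algebra} contains a sign convention and a standard lemma on presentations. In Section \ref{sec:topology} we describe $S$ as a subalgebra of $U$. The resolution is constructed in Section \ref{sec:calculations}, and Theorem \ref{thm:main} is deduced in Section \ref{sec:presentation}.

\section{Preliminaries: algebra}
\label{sec:algebra}
\subsection{Gradings and signs}
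Algebras are associative, graded by $\ZZ\times\Zm$, and connected with respect to the total degree. The augmentation ideal of $S$ is denoted by $S_+$. Generators and relations in a presentation are homogeneous of positive total degree. An element of degree $(-|\alpha|,2\alpha)$, $\alpha\in\Zm$, is said to have \emph{multidegree} $\alpha$; its total degree is $|\alpha|=\sum\alpha_i$. Subsets of $[m]$ are identified with their indicator vectors, and we often omit braces, as in $J\setminus ij$.

We absorb signs by the usual cocycle twist (cf. \cite{scheunert}). Extend $\theta$ bilinearly, $\theta(\alpha,\beta):=\sum_{a>b}\alpha_a\beta_b$. If $x$ is an element of an algebra and $y$ is an element of the same algebra or of a left module, of multidegrees $\alpha$ and $\beta$, write
$$x*y:=(-1)^{\theta(\alpha,\beta)}xy.$$
This product is associative, since $\theta$ is bilinear, and it is respected by degree-preserving homomorphisms. For disjoint sets $P,Q$ we have $\theta(P,Q)+\theta(Q,P)=|P||Q|$. Hence
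\begin{equation}
\label{eq:twist}
x*y-y*x=(-1)^{\theta(P,Q)}[x,y]\quad\text{for $x,y$ of disjoint multidegrees $P,Q$.}
\end{equation}

\subsection{Presentations of connected algebras}
Let $V$ be a free graded $\k$-module in positive degrees, $T=T(V)$ its tensor algebra, and $\pi:T\to S$ a homomorphism of connected algebras with kernel $N$. Consider the maps of left $T$-modules
$$D:=\pi\otimes\id:~T_+=T\otimes V\to S\otimes V,\qquad\mu:S\otimes V\to S,\quad\mu(s\otimes v):=s\,\pi(v).$$
They satisfy $\mu\circ D=\pi$. The next lemma is standard, cf. \cite[\S7]{wall} and \cite[Proposition A.1]{v24}.
\begin{lmm}
\label{lmm:presentations}
~
\begin{enumerate}
\item If $S_+=\pi(V)+S_+^2$, then $\pi$ is surjective.
\item If $N=R+VN+NV$ for a graded submodule $R\subset N$, then $R$ generates the ideal $N$.
\item If $\pi$ is surjective, then $D$ induces an isomorphism $N/NV\cong\Ker\mu$.
\end{enumerate}
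\end{lmm}
\begin{proof}
Statements (1) and (2) follow by induction on the total degree. In (3), the map $D$ is surjective with kernel $N\otimes V=NV$, and $D^{-1}(\Ker\mu)=N$.
\end{proof}

\section{Preliminaries: toric topology}
\label{sec:topology}
There is a homotopy fibration $\ZK\to\DJ(\K)\overset{q}\longrightarrow B\TT^m=(\CC P^\infty)^m$ of simply connected spaces, in which $q$ is the inclusion \cite[Theorem 4.3.2]{bp}. The generator $u_i$ in \eqref{eq:U} is the class of the map $\gamma_i:S^1\to\ODJ(\K)$ adjoint to the inclusion of $S^2$ into the $i$th copy of $\CC P^\infty$. The map $\Omega q$ induces a homomorphism to the exterior algebra,
$$p:U\to H_*(\Omega B\TT^m;\k)=\Lambda:=\Lambda[t_1,\dots,t_m],\qquad p(u_i)=t_i.$$
Let $u_I\in U$ and $t_I\in\Lambda$ be the products over $I\subset[m]$ in increasing order. For a face $\sigma\in\K$ and $\sigma\subset J\subset[m]$, put
$$e_{J,\sigma}:=u_{J\setminus\sigma}*u_\sigma\in Uu_\sigma.$$
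The sign is such that $p(e_{J,\sigma})=t_J$. For $\sigma=\varnothing$, the next lemma is well known \cite[\S3.2]{v22}.

\begin{lmm}
\label{lmm:free}
The homomorphism $S\to U$ is injective. For each $\sigma\in\K$, the left ideal $Uu_\sigma$ is a free left $S$-module with the basis $\{e_{J,\sigma}:\sigma\subset J\subset[m]\}$.
\end{lmm}
\begin{proof}
Multiply the maps $\gamma_i$, taking first $i\notin\sigma$ and then $i\in\sigma$, each group in increasing order. We get a map $\gamma:\TT^m\to\ODJ(\K)$. The composite $\Omega q\circ\gamma$ is an isomorphism on $\pi_1$, and therefore a weak equivalence. So $\gamma$ splits the homotopy exact sequence of the looped fibration, and the product map $\OZK\times\TT^m\to\ODJ(\K)$ is a weak equivalence. Since $H_*(\TT^m;\k)$ is free, the K\"unneth formula shows that $U$ is a free left $S$-module with the basis
$$\{u_Iu_\tau:I\subset[m]\setminus\sigma,~\tau\subset\sigma\}.$$
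This basis contains $1$, so $S\to U$ is injective. The elements $u_i$, $i\in\sigma$, anticommute and have square zero. Hence right multiplication by $u_\sigma$ kills $u_Iu_\tau$ for $\tau\neq\varnothing$, and takes $u_I$ to the basis element $u_Iu_\sigma=\pm e_{I\sqcup\sigma,\sigma}$.
\end{proof}

\begin{lmm}
\label{lmm:subalgebra}
The subalgebra $S\subset U$ is multigraded, it contains $c(A,u_i)$ for $A\neq\varnothing$, and $p(S_+)=0$.
\end{lmm}
\begin{proof}
The loop map of $(\id,q):\DJ(\K)\to\DJ(\K)\times B\TT^m$ induces a homomorphism $\psi:U\to U\otimes\Lambda$ to the graded tensor product, with $\psi(u_i)=u_i\otimes1+1\otimes t_i$. As $\ZK\to B\TT^m$ is null-homotopic, $p(S_+)=0$ and $\psi(s)=s\otimes1$ for $s\in S$. Conversely, write $x\in U$ as $\sum_Is_Iu_I$ with $s_I\in S$. If $I$ is maximal with $s_I\neq0$, then $s_I$ is the coefficient of $t_I$ in $\psi(x)$. Thus
$$S=\{x\in U:\psi(x)=x\otimes1\},$$
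and this subalgebra is multigraded. The elements $1\otimes t_a$ have zero graded commutator with all of $U\otimes\Lambda$. Therefore $[u_a,u_i]\in S$ and $[u_a,S]\subset S$.
\end{proof}

\section{Main calculations}
\label{sec:calculations}
\subsection{The resolution}
Let $\Cr(\K)$ be the augmented chain complex over $\k$, with the basis $\{[\sigma]:\sigma\in\K\}$ and the differential $\partial[\sigma]=\sum_{i\in\sigma}(-1)^{|\sigma_{<i}|}[\sigma\setminus i]$. Since $Uu_\sigma\subset Uu_\tau$ for $\tau\subset\sigma$, the modules
$$E_n:=\bigoplus_{\sigma\in\K,~|\sigma|=n}Uu_\sigma\otimes[\sigma]$$
form a subcomplex $E\subset U\otimes\Cr(\K)$. Its differential is $d(x[\sigma])=x\,\partial[\sigma]$, with no further sign, and the multidegree of $x[\sigma]$ is that of $x$. This is the complex \eqref{eq:intro_resolution}. Put also $C_n:=\bigoplus_{J\subset[m]}\Cr_n(\K_J)$, where the summand indexed by $J$ has multidegree $J$.

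\begin{prp}
\label{prp:resolution}
The complex $E$ is a free resolution of the left $S$-module $\k$. There is an isomorphism of complexes $\k\otimes_SE_n\cong C_{n-1}$ that takes $e_{J,\sigma}[\sigma]$ to $[\sigma]\in\Cr(\K_J)$.
\end{prp}
\begin{proof}
Call two words in the alphabet $[m]$ equivalent if they differ by a sequence of swaps of consecutive letters $i,j$ that form an edge of $\K$. The relations \eqref{eq:U} are homogeneous with respect to this equivalence. So $U=\bigoplus_wU_w$, where $w$ runs over the equivalence classes, and $U_w$ is spanned by the monomial (possibly zero) of any one word in $w$.

Let $\Last(w)$ be the set of last letters of the words in $w$. If $i\in\Last(w)$, then in every word of $w$ the last occurrence of $i$ is followed only by vertices adjacent to $i$, because swaps preserve this property. Hence any two elements of $\Last(w)$ are adjacent, and $\Last(w)\in\K$ since $\K$ is flag. The same property allows us to move the letters of any $\sigma\subset\Last(w)$ to the end of a word, one after another. Conversely, if a word of $w$ ends with the letters of a face $\sigma$, then these letters can be permuted, so $\sigma\subset\Last(w)$. It follows that
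$$Uu_\sigma=\bigoplus_{w:~\sigma\subset\Last(w)}U_w,\qquad E=\bigoplus_wU_w\otimes\Cr(\Delta_{\Last(w)}),$$
where $\Delta_L$ is the full simplex on $L$. The empty word contributes $\k\subset E_0$. For every other class $w$ the simplex is non-empty, so its augmented chain complex is contractible. Thus $E$ is a resolution of $\k$, and it is free over $S$ by Lemma \ref{lmm:free}.

The chain map $p\otimes\id:E\to\Lambda\otimes\Cr(\K)$ vanishes on $S_+E$, and takes the $S$-basis $e_{J,\sigma}[\sigma]$ to the linearly independent elements $t_J\otimes[\sigma]$, $\sigma\in\K_J$. This proves the second statement.
\end{proof}
In particular, we recover \cite[Theorem 1.2]{v22}:
\begin{equation}
\label{eq:tor}
\Tor^S_n(\k,\k)\cong\bigoplus_{J\subset[m]}\Hr_{n-1}(\K_J;\k).
\end{equation}

\subsection{The first differential}
For $i\in J\subset[m]$, define an element of $S$ of multidegree $J$:
$$c_{J,i}:=(-1)^{|J_{>i}|}c(J\setminus i,u_i)\quad\text{if }i<\max J,\qquad c_{J,\max J}:=0.$$
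We need just one commutator identity. It is a case of \cite[Proposition C.2]{v24}, and we include a proof.
\begin{lmm}
\label{lmm:identity}
For $i\in J\subset[m]$, we have $\displaystyle e_{J,i}=u_J+\sum_{J=P\sqcup Q,~i\in P}c_{P,i}*u_Q.$
\end{lmm}
\begin{proof}
By \eqref{eq:twist}, for $a\neq i$ and $i\in P$ we have
\begin{align*}
u_a*c_{P,i}&=c_{P\sqcup a,i}+c_{P,i}*u_a&&\text{if }i<\max P\text{ and }a<\min(P\setminus i),\\
u_a*u_i&=c_{\{i,a\},i}+u_i*u_a&&\text{if }a>i.
\end{align*}
We use induction on $|J|$. If $i=\max J$, the statement reads $u_J=u_J$. Otherwise let $a=\min(J\setminus i)$. Then $e_{J,i}=u_a*e_{J\setminus a,i}$, and the inductive hypothesis together with the first formula gives
$$e_{J,i}=u_a*u_{J\setminus a}+\sum_{\substack{J\setminus a=P\sqcup Q\\ i\in P,~i<\max P}}\big(c_{P\sqcup a,i}*u_Q+c_{P,i}*u_{Q\sqcup a}\big).$$
If $a<i$, the first term is $u_J$ and the sum is the required one. If $a>i$, then $i=\min J$, and the sum lacks only the summand $c_{\{i,a\},i}*u_{J\setminus ia}$. By the second formula, the first term is then equal to $u_a*u_i*u_{J\setminus ia}=u_J+c_{\{i,a\},i}*u_{J\setminus ia}$.
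\end{proof}

\subsection{Vertices as generators, edges as relations}
Let $V$ be the free $\k$-module on symbols $x_{J,i}$ of multidegree $J$, where $i\in J\subset[m]$ and $i<\max J$. Put $x_{J,\max J}:=0$. Define $\pi:T=T(V)\to S$ by $\pi(x_{J,i})=c_{J,i}$, and let $N=\Ker\pi$. Define a linear map $\rho:C_1\to T$ by sending an edge $\{i<j\}$ of $\K_J$ to
\begin{equation}
\label{eq:rho}
\rho_{J,ij}:=x_{J,j}-x_{J,i}+\sum_{\substack{J=P\sqcup Q\\ i\in P,~j\in Q}}\big(x_{P,i}*x_{Q,j}-x_{Q,j}*x_{P,i}\big).
\end{equation}

\begin{prp}
\label{prp:edges}
The map $\pi$ is surjective, $\rho(C_1)\subset N$, and $\rho$ induces an isomorphism
$$C_1/\partial C_2\cong N/(VN+NV).$$
\end{prp}
\begin{proof}
For $J\neq\varnothing$, the differential takes the basis element $e_{J,\max J}[\max J]\in E_1$ to the basis element $u_J\in E_0=U$. These pairs span an acyclic subcomplex of $S$-modules. Factor it out, and denote the class of $e_{J,i}[i]$ by $1\otimes x_{J,i}$. We obtain an exact sequence
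$$E_3\overset{d}\longrightarrow E_2\overset{d'}\longrightarrow S\otimes V\overset{\mu}\longrightarrow S\to\k\to0,$$
in which $\mu(1\otimes x_{J,i})=c_{J,i}$ by Lemma \ref{lmm:identity}. Hence $S_+=S\,\pi(V)$, and $\pi$ is surjective by Lemma \ref{lmm:presentations}(1).

Let $\{i<j\}$ be an edge of $\K_J$. Since $u_i*u_j=u_j*u_i$, we have $e_{J,ij}=e_{J\setminus j,i}*u_j=e_{J\setminus i,j}*u_i$. Applying Lemma \ref{lmm:identity} to the first factors, we get
$$e_{J,ij}=e_{J,j}+\sum c_{P,i}*e_{Q,j}=e_{J,i}+\sum c_{Q,j}*e_{P,i},$$
where both sums are indexed as in \eqref{eq:rho}. Substitute these two expressions into the two terms of $d(e_{J,ij}[ij])=e_{J,ij}[j]-e_{J,ij}[i]$. The result is
$$d'(e_{J,ij}[ij])=D(\rho_{J,ij}).$$
In particular, $\pi(\rho_{J,ij})=\mu D(\rho_{J,ij})=0$. By Lemma \ref{lmm:presentations}(3) and exactness, we have isomorphisms of left $T$-modules
$$E_2/dE_3\cong\Ker\mu\cong N/NV,\qquad e_{J,ij}[ij]\mapsto\rho_{J,ij}.$$
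Now apply $\k\otimes_T(-)$. The left side becomes $C_1/\partial C_2$ by Proposition \ref{prp:resolution}, and the right side becomes $N/(VN+NV)$.
\end{proof}
By Lemma \ref{lmm:presentations}(2), this already gives a presentation $S\cong T(V)/(\rho_{J,ij})$ that involves no choices. It remains to remove the superfluous generators.

\section{Generators and relations}
\label{sec:presentation}
\subsection{Generators}
Let $\ell:T_+\to T_+/T_+^2=V$ be the linear part, and let $Y\subset V$ be spanned by the $x_{J,i}$ with $i\in\Theta(J)$. The module $V$ is the sum over $J\neq\varnothing$ of the relative chain modules $C_0(\K_J,\max J;\k)$. As $\ell(\rho_{J,ij})=x_{J,j}-x_{J,i}$, the map $\ell\rho:C_1\to V$ is the relative boundary map. The vertices in $\Theta(J)$ give a basis of $H_0(\K_J,\max J;\k)$, and a $1$-chain is a cycle relative to one point only if it is a cycle. Therefore
\begin{equation}
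\label{eq:splitting}
V=Y\oplus\ell\rho(C_1),\qquad\Ker(\ell\rho)=\Ker(\partial:C_1\to C_0).
\end{equation}
Since $\pi\rho=0$, we have $\pi(\ell\rho(C_1))\subset S_+^2$. Hence $S_+=\pi(V)+S_+^2=\pi(Y)+S_+^2$, and $\pi$ maps $T(Y)$ onto $S$ by Lemma \ref{lmm:presentations}(1). Up to signs, the basis of $Y$ is mapped to the elements \eqref{eq:gptw}, so these elements generate $S$.

\subsection{Relations}
We identify $T(Y)$, using the signs just mentioned, with the free algebra on the generators \eqref{eq:gptw}. Put $N_Y:=N\cap T(Y)$ and $M:=YN_Y+N_YY$. Since $\pi(T(Y))=S$, there is a degree-preserving homomorphism $h:T\to T(Y)$ which is the identity on $Y$ and satisfies $\pi h=\pi$. Then $h(N)\subset N_Y$ and $h(VN+NV)\subset M$.

We claim that, for every cycle $\lambda\in C_1(\K_J;\k)$,
\begin{equation}
\label{eq:comparison}
r(\lambda)\equiv(-1)^{|J|-1}h(\rho(\lambda))\pmod M.
\end{equation}
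Two choices of a polynomial $\widehat c$ differ by an element of $N_Y$, so they give the same $r(\lambda)$ modulo $M$. Thus we may take $\widehat c(A,u_i)=(-1)^{|A_{>i}|}h(x_{A\sqcup i,i})$. The linear part of $\rho(\lambda)$ is zero by \eqref{eq:splitting}. In the quadratic part of \eqref{eq:rho}, write $P=A\sqcup i$ and $Q=B\sqcup j$. The summand is zero unless $\max A>i$ and $\max B>j$. In that case, by \eqref{eq:twist}, the map $h$ takes it to $(-1)^\zeta[\widehat c(A,u_i),\widehat c(B,u_j)]$, where
\begin{align*}
\zeta=\theta(P,Q)+|A_{>i}|+|B_{>j}|&=\theta(A,B)+\big(|A_{>i}|+|B_{<i}|\big)+\big(|A_{>j}|+|B_{>j}|\big)\\
&\equiv\theta(A,B)+\big(|A|+|J_{<i}|\big)+\big(|J|-1-|J_{<j}|\big)\pmod2.
\end{align*}
Comparing with \eqref{eq:relations}, we obtain \eqref{eq:comparison}.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $R$ be the span of the elements $r(\lambda)$ for the chosen cycles. By \eqref{eq:comparison}, $R\subset N_Y$. Let $f\in N_Y$. By Proposition \ref{prp:edges}, there is a chain $\kappa\in C_1$, determined up to a boundary, such that
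$$f-\rho(\kappa)\in VN+NV.$$
Taking linear parts, we see that $\ell\rho(\kappa)=\ell(f)\in Y$. By \eqref{eq:splitting}, $\kappa$ is a cycle. After adding a boundary, we may assume that it is a linear combination of the chosen cycles. Applying $h$ and using \eqref{eq:comparison}, we get
$$f=h(f)\in h(\rho(\kappa))+M\subset R+M.$$
So $N_Y=R+YN_Y+N_YY$, and $R$ generates the ideal $N_Y$ by Lemma \ref{lmm:presentations}(2).
\end{proof}

\subsection{Minimality}
\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $S\cong T(W)/N'$ be a homogeneous presentation. Here $W$ is the free $\k$-module on the generators; let $F$ be the free $\k$-module on the relations. As a left module, $N'/N'W$ is generated by the relations. So Lemma \ref{lmm:presentations}(3) gives an exact sequence
$$S\otimes F\to S\otimes W\to S\to\k\to0.$$
Extend it to a graded free resolution, apply $\k\otimes_S(-)$, and take the component of multidegree $J\neq\varnothing$. We obtain a complex
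$$\dots\to F_J\overset{\delta}\longrightarrow W_J\to0.$$
By \eqref{eq:tor}, $\Coker\delta\cong\Hr_0(\K_J;\k)$, and $H_1(\K_J;\k)$ is a quotient of $\Ker\delta$. The first fact bounds the number of generators. Moreover, $\Coker\delta$ is free, so $\delta(F_J)$ is a direct summand of $W_J$ and hence projective. Then $\Ker\delta$ is a direct summand of $F_J$. Consequently $H_1(\K_J;\k)$ is a quotient of $F_J$, which bounds the number of relations. For $J=\varnothing$ there is nothing to prove.
\end{proof}

\begin{rmk}
Both proofs also work for the total grading, with $\bigoplus_{|J|=n}H_1(\K_J;\k)$ in place of $H_1(\K_J;\k)$. This gives \cite[Theorem 5.7]{v24} over any ring $\k$.
\end{rmk}

\subsection{Example: the square}
Let $\K$ have the edges $12$, $23$, $34$, $14$. The GPTW generators are $a=[u_3,u_1]=-c_{13,1}$ and $b=[u_4,u_2]=-c_{24,2}$. The only full subcomplex with non-zero $H_1$ is given by $J=[4]$, and its edge relations are
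\begin{gather*}
\rho_{J,12}=x_{J,2}-x_{J,1}-[x_{13,1},x_{24,2}]+[x_{14,1},x_{23,2}],\\
\rho_{J,23}=x_{J,3}-x_{J,2},\qquad\rho_{J,34}=-x_{J,3},\qquad\rho_{J,14}=-x_{J,1}.
\end{gather*}
In the sum $\rho_{J,12}+\rho_{J,23}+\rho_{J,34}-\rho_{J,14}$ along the cycle, the linear terms cancel. Since $c_{14,1}=c_{23,2}=0$, the remaining relation is $[a,b]=0$. Thus $H_*(\OZK;\k)\cong\k[a,b]$, as expected for $\ZK\cong S^3\times S^3$.

\end{document}
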